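\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}
\newtheorem{definition}[note]{Definition}
\newtheorem{remark}[note]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\GR}{\Gamma_{\RR}}
\newcommand{\Un}{{\mathbf 1}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\wt=\widetilde

\begin{document}

\title[Omitting zeros of the zeta function]{Omitting zeros of the Riemann zeta function from a complete system}
\author{Claude}
\date{Autonomous unpublished manuscript}

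\begin{abstract}
Burnol proved that the evaluators at the Riemann zeros are complete in the Sonine space $L_a$ exactly when $a\geq1$, and that finitely many may be omitted when $a>1$. We treat the omission of an arbitrary set $S$ of zeros. The threshold moves from $1$ to $\exp(\pi D(S))$, where $D(S)$ is a Beurling--Malliavin density with a condition on the logarithmic energy. In particular, a set of zeros of density zero can be complete in every $L_a$, $a>1$. For each $a>1$ we also extract from the zeros a complete and minimal system whose dual is complete. The main tool is a formula for the threshold of an arbitrary multiset of complex numbers. No hypothesis is made on the location or the multiplicities of the zeros.
\end{abstract}

\maketitle

\section{The Riemann zeros in the Sonine spaces}

We begin with the spaces, and with what is known about them. Let $\cF_+$ be the cosine transform on $L^2(0,\infty)$, with kernel $2\cos(2\pi tu)$. The Sonine space $K_a$ of de~Branges \cite{bra} consists of the $f$ such that $f$ and $\cF_+f$ vanish on $(0,a)$. Burnol's space $L_a$ is obtained by asking only that they be constant there. Put
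\[
\GR(s)=\pi^{-s/2}\Gamma(s/2),\qquad M(f)(s)=\GR(s)\int_0^\infty f(t)t^{-s}\,dt .
\]
Then $M(f)$ is entire for $f\in K_a$, and $s(s-1)M(f)$ is entire for $f\in L_a$.

\begin{note}
We write $\cH_a$ for either of these two Hilbert spaces of entire functions. All our statements hold for both. The \emph{evaluators} of a multiset $\cZ$ are the vectors representing the forms $F\mapsto F^{(k)}(w)$, with $w\in\cZ$ and $k$ less than the multiplicity of $w$. They are complete when no non-zero $F\in\cH_a$ vanishes on $\cZ$. The multiset of non-trivial zeros of $\zeta$ is denoted $\cZ_\zeta$. Omitting zeros means lowering multiplicities.
\end{note}

Burnol \cite[Thms.~7.1--7.3]{bur} attached to each multiset an index $a(\cZ)\in[0,\infty]$. The evaluators are minimal and not complete for $a<a(\cZ)$, and complete and not minimal for $a>a(\cZ)$. His main results \cite[Thms.~3.1--3.3]{bur} say that $a(\cZ_\zeta)=1$, that in $L_1$ the system is complete and minimal with a complete dual, and that for $a>1$ it stays complete after \emph{finitely many} omissions. He later studied the mixed systems in $L_1$ \cite{bur2}. We know of no earlier determination of the infinite omissions which are allowed.

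For exponentials on an interval the corresponding index was found by Beurling and Malliavin \cite{bm1,bm2}. It is obtained by counting points in intervals. Makarov and Poltoratski \cite{mp} extended this theory to phases whose derivative grows like $|x|^\kappa$, with a precision $\eps|x|^\kappa$. Their theorem does not locate $a(\cZ)$: the density attached to $\cH_a$ at height $x$ is $\frac1{2\pi}\log\frac{x}{2\pi a^2}$, which is unbounded, whereas a change of $a$ alters it only by a constant. We shall see that counting points does in fact give a wrong answer here. There are also general criteria for zero subsets, by duality with Jensen potentials, due to Khabibullin and his coauthors (see \cite{kha}). They quantify over a class of test functions and are not densities.

The result closest to ours is Poltoratski's solution of the gap problem \cite{pol}. He showed that the largest spectral gap of a measure carried by a given real set is governed by a density together with a logarithmic energy. The idea of the energy condition below is his. Our proofs do not use his theorem.

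\section{Short partitions, energy, and balanced multisets}

\begin{note}
We put $s=\frac12+iz$, $z=x+iy$, and place all multisets in the $z$-plane. A zeta zero of ordinate $\gamma$ becomes a point $\lambda$ with $\Re\lambda=\gamma$ and $|\Im\lambda|<\frac12$. For a bounded real interval $I$ we write $|I|$ for its length and $x_I$ for its distance to $0$. A family of disjoint intervals is \emph{long} if $\sum|I|^2/(1+x_I^2)=\infty$, and \emph{short} otherwise.
\end{note}

\begin{definition}
A \emph{short partition} is a partition of the complement of a bounded interval around $0$ into a short family of half-open intervals $I$ with $|I|\geq\sqrt{x_I}$.
\end{definition}

In a short partition $|I|=o(x_I)$. We freely discard the intervals nearest to the origin, so estimates are asserted only for $x_I$ large. Constants never depend on $I$.

\begin{definition}
Let $S\subset\cZ_\zeta$. A number $d>0$ is \emph{admissible} for $S$ if there are a short partition and a constant $C$ with the following property. Each $I$ contains the ordinates $\gamma_1,\dots,\gamma_m$ of $m=\lceil d|I|\rceil$ elements of the multiset $S$, such that
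\begin{equation}\label{eq:energy}
\sum_{j,k=1}^m\log\frac{|I|}{1+|\gamma_j-\gamma_k|}\leq C|I|^2 .
\end{equation}
We let $D(S)\in[0,\infty]$ be the supremum of the admissible numbers, or $0$ if there is none.
\end{definition}

Condition \eqref{eq:energy} says that the geometric mean of the numbers $1+|\gamma_j-\gamma_k|$ is at least a fixed fraction of $|I|$. It is automatic if $S$ has a bounded number of ordinates in each unit interval.

For general multisets we use the projection of Beurling and Malliavin, $\lambda^*=1/\Re(1/\lambda)$. It is finite when $\Re\lambda\neq0$, and it satisfies
\begin{equation}\label{eq:proj}
|\lambda^*|\geq|\lambda|,\qquad |1-x/\lambda^*|\leq|1-x/\lambda|\quad(x\in\RR).
\end{equation}
We say that $\lambda$ lies \emph{over} $I$ if $\lambda^*\in I$, and we write $\cZ_I$ for the part of $\cZ$ over $I$. For a finite multiset $\Lambda$ over the closure $\bar I$, let
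\[
p_\Lambda(z)=\sum_{\lambda\in\Lambda}\log\Big|1-\frac z\lambda\Big|-\frac{\#\Lambda}{|I|}\int_I\log\Big|1-\frac zt\Big|\,dt .
\]

\begin{definition}
The multiset $\Lambda$ is \emph{balanced} if $p_\Lambda\leq|I|$ on $I$. We let $N_\cZ(I)\leq\infty$ be the least cardinality of a balanced multiset obtained by adding points of $\bar I$ to $\cZ_I$.
\end{definition}

\section{Statements on omitted zeros}

\begin{theorem}\label{thmA}
For every sub-multiset $S$ of $\cZ_\zeta$,
\[
a(\cZ_\zeta\setminus S)=\exp(\pi D(S)).
\]
Thus, in $K_a$ and in $L_a$, the evaluators at the remaining zeros are complete and not minimal if $\log a>\pi D(S)$. They are minimal and not complete if $\log a<\pi D(S)$.
\end{theorem}

Let $n_S(T)$ be the number of elements of $S$ with ordinate in $(0,T]$.

\begin{corollary}\label{cor}
Let $a>1$.
\begin{enumerate}
\item The system remains complete in $\cH_a$ after omitting any $S$ with $\liminf n_S(T)/T<\frac1\pi\log a$. The constant is optimal: for each $d>\frac1\pi\log a$ there is an $S$ with $n_S(T)=dT+O(1)$ whose omission destroys completeness.
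\item The zeros whose ordinates lie in the intervals of any given long family are complete in $\cH_a$.
\item There is an $S$ with $D(S)=0$ which has at least $c|J|\sqrt{\log x_J}$ ordinates in every interval $J$ of some short partition, with $c>0$.
\end{enumerate}
\end{corollary}

In (2) one may take the intervals $[2^n,2^n(1+n^{-1/2})]$, $n\geq2$, which carry a set of zeros of density zero. This part is an analogue of Beurling's gap theorem. Part (3) shows that \eqref{eq:energy} cannot be dropped.

Our second theorem extends to all $a>1$ what Burnol proved at $a=1$.

\begin{theorem}\label{thmB}
For each $a>1$ there is a sub-multiset of $\cZ_\zeta$ whose evaluators are complete and minimal in $\cH_a$, and whose dual system is also complete.
\end{theorem}

Theorem \ref{thmA} rests on the following determination of Burnol's index.

\begin{theorem}\label{thmC}
If a multiset $\cZ$ has a finite accumulation point, or fails the Blaschke condition $\sum_{\lambda\neq0}|\Im(1/\lambda)|<\infty$, then $a(\cZ)=0$. Otherwise $a(\cZ)$ is the supremum of the $a>0$ for which some short partition satisfies
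\[
N_\cZ(I)\leq\frac{|I|}{2\pi}\log\frac{x_I}{2\pi a^2}\qquad\text{for all }I,
\]
and it is $0$ if there is no such $a$.
\end{theorem}

\section{Sonine functions and potentials}

Let $W(z)=\log|\GR(\frac12+|y|+ix)|$. This function is continuous, harmonic off the real axis, and varies by $O(\log(2+|z|))$ on unit discs. Its Riesz measure $\frac1{2\pi}\Delta W$ is $\omega(x)\,dx$, where
\[
\omega(x)=\frac1\pi\Re\frac{\GR'}{\GR}\Big(\frac12+ix\Big)=\frac1{2\pi}\log\frac{|x|}{2\pi}+o(1).
\]
The Riesz measure of $|y|$ is $dx/\pi$. We write $P\phi$ for the Poisson integral of $\phi$, taken in both half-planes.

\begin{definition}
For real $b$, let $\cE_b$ be the space of entire functions $F$ such that $|F(z)|\leq C(1+|z|)^Ce^{W(z)-b|y|}$ for some $C$.
\end{definition}

\begin{proposition}\label{prop:E}
The space $\cH_a$ consists of the $F\in\cE_{\log a}$ such that $(1+|x|)^{-\kappa}e^{-W}F\in L^2(\RR)$, where $\kappa=0$ for $K_a$ and $\kappa=2$ for $L_a$. In both cases $\log a(\cZ)$ is the supremum of the $b$ such that some non-zero $F\in\cE_b$ vanishes on $\cZ$.
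\end{proposition}

\begin{proof}
By the Paley--Wiener theorem (see \cite[Prop.~4.1]{bur}), an entire $F$ is in $\cH_a$ exactly when the two functions $a^ss^{-\kappa}F(\pm z)/\GR(s)$ are in the Hardy space $H^2$ of $\Re s>\frac12$. They then have polynomial growth in vertical strips \cite[Thm.~4.8]{bur}, so $F\in\cE_{\log a}$. Conversely, an analytic function of polynomial growth in the closed half-plane which is square-integrable on its boundary is in $H^2$.

If $F\in\cE_b$ and $\log a<b$, then $F(z)(\sin(\eps z)/z)^n\in\cH_a$ for $n$ large and $n\eps$ small. This gives the threshold for completeness. It is unchanged by finite modifications of $\cZ$, so there is no minimality above it. Below it, dividing a function which vanishes on $\cZ$ by powers of $z-\lambda$ produces a biorthogonal system.
\end{proof}

Call a function $\ell\geq0$ on $\RR$ a \emph{gauge} if it is $\frac1{10}$-Lipschitz and $\int\ell(x)(1+x^2)^{-1}dx<\infty$. A gauge is $o(|x|)$. The maximum of two gauges is a gauge, and $\ell_0(x)=2\sqrt{|x|+100}$ is one. A family of disjoint intervals with $|I|\leq C\ell$ on each $I$ is short.

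We shall use four classical theorems.

\begin{enumerate}
\item[(A)] \cite{bm1,koo} For each gauge $\ell$ and $\eps>0$ there is an entire $B\not\equiv0$ of exponential type at most $\eps$ with $|B|\leq e^{-\ell}$ on $\RR$. It then satisfies $\log|B|\leq\eps|y|-P\ell$.
\item[(B)] \cite{bm2,koo} Let $\Lambda$ be a discrete multiset with the Blaschke condition. Suppose that no long family of intervals $H$ has at least $d|H|$ points of $\Lambda$ over each $H$. Then for each $d'>d$ there is an entire $B\not\equiv0$ vanishing on $\Lambda$ with $|B(z)|\leq e^{\pi d'|y|}$.
\item[(C)] \cite[Thm.~4.4.4]{hor} If $u\not\equiv-\infty$ is subharmonic on $\CC$, there is an entire $g\not\equiv0$ with $\iint|g|^2e^{-2u}(1+|z|^2)^{-3}dx\,dy<\infty$.
\item[(D)] (Carleman--Tsuji, \cite[Chap.~III]{tsu}) Let $g\geq0$ be continuous, subharmonic and non-constant on $\CC$, and zero on the lower half-plane. Let $\vartheta(r)$ be the angular measure of $\{g>0\}$ on $|z|=r$. Then, for a suitable $r_0$,
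\[
\log\max_{|z|=R}g\geq\pi\int_{r_0}^{R/2}\frac{dr}{r\vartheta(r)}-O(1).
\]
\end{enumerate}

\begin{lemma}\label{lem:short}
Let $\{I\}$ be a short partition.
\begin{enumerate}
\item A family of disjoint intervals $H$ is short if each $H$ far from the origin meets an $I$ with $|H|\leq2|I|$.
\item For $0<\eta\leq1$ there are a gauge $\ell$ and a short partition $\{J\}$ such that each $J$ is a union of intervals $I$ with $|I|\leq\eta|J|$, and $|J|\leq3\ell$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $H$ attached to one $I$ lie in the concentric interval of length $5|I|$. So the sum of their squared lengths is at most $25|I|^2$.

(2) Let $\ell$ be the supremum of $\ell_0$ and of the functions $(2|I|/\eta-\operatorname{dist}(x,I)/10)^+$. By shortness it is a gauge. Starting from an endpoint $\alpha$ and moving away from $0$, collect intervals $I$ until their total length first reaches $\ell(\alpha)$. Call their union $J$, and continue from its other end. Each collected $I$ has $2|I|/\eta\leq1.1\,\ell(\alpha)$. Hence $|I|\leq\eta|J|$ and $|J|\leq2\ell(\alpha)$, while $\ell\geq0.8\,\ell(\alpha)$ on $J$.
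\end{proof}

Besides $p_\Lambda$ we need the potential normalized at infinity,
\[
\wt p_\Lambda(z)=\sum_{\lambda\in\Lambda}\log|z-\lambda|-\frac{\#\Lambda}{|I|}\int_I\log|z-t|\,dt,\qquad p_\Lambda=\wt p_\Lambda-\wt p_\Lambda(0).
\]

\begin{lemma}\label{lem:max}
The suprema of $p_\Lambda$ and $\wt p_\Lambda$ on $\CC$ equal their suprema on $I$, and are non-negative. If $\Lambda$ lies within distance $|I|$ of the midpoint of $I$, and $x_I\geq2|I|$, each supremum is at most $3$ times the other.
\end{lemma}

\begin{proof}
Both functions are subharmonic on the Riemann sphere outside $\bar I$, their exponentials are continuous, and $p_\Lambda(0)=\wt p_\Lambda(\infty)=0$. This proves the first assertion. The non-negative function $\sup p_\Lambda-p_\Lambda=\sup\wt p_\Lambda-\wt p_\Lambda$ is harmonic outside the disc in question. Its values at $0$ and $\infty$ are the two suprema, and Harnack's inequality compares them.
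\end{proof}

\section{Construction of a function with given zeros}

\begin{proposition}\label{prop:suff}
Let $\cZ$ be discrete and satisfy the Blaschke condition. Suppose that for some short partition, and some $C_0>0$ and $b\in\RR$, there are multisets $\Lambda_I\supset\cZ_I$ over $\bar I$ with
\[
p_{\Lambda_I}\leq C_0|I|\ \text{ on }I,\qquad\#\Lambda_I\leq\big(\omega(x_I)-b/\pi+o(1)\big)|I| .
\]
Then $a(\cZ)\geq e^b$.
\end{proposition}

The device of merging intervals, and then cancelling a moment with a small density, comes from the ``little multiplier theorem'' of Beurling and Malliavin (see \cite[\S4]{mp}).

\begin{proof}
Fix $0<\eps<\frac16$. We also use the variable $w=1/z$. Let $I'$ be the image of $I$ and $w_I$ the midpoint of $I'$, so that $|I'|\sim|I|/x_I^2$. As a function of $w$, $p_{\Lambda_I}$ is the logarithmic potential of a measure of total mass zero, with its positive part at the points $1/\lambda$.

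\emph{Points far from the axis.} Let $A=\exp(C_0/\eps)$, and call $\lambda\in\Lambda_I$ \emph{far} if $|\Im(1/\lambda)|>A|I'|$. Replacing a far point by $\lambda^*$ lowers $p_{\Lambda_I}$ on $I$ by at least $\log A$. The supremum remains non-negative by Lemma \ref{lem:max}, so $\Lambda_I$ has at most $\eps|I|$ far points.

Hence a distant interval $H$ with at least $2\eps|H|$ far points over it meets an $I$ with $|H|\leq2|I|$. By Lemma \ref{lem:short}(1) and (B), there is an entire $B_1\not\equiv0$ with $|B_1|\leq e^{3\pi\eps|y|}$ which vanishes at the far points of $\cZ$ and at its non-zero points on the imaginary axis. From now on all far points of $\Lambda_I$ are replaced by their projections, and $p_I$ denotes the new potential.

\emph{Merging.} The function $C_0|I|-p_I$ is non-negative everywhere. It is harmonic for $|w-w_I|>(A+1)|I'|$ and equals $C_0|I|$ at $w=\infty$. Harnack's inequality gives, for all $w$,
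\[
p_I\leq C_1|I|\,\frac{|I'|}{|I'|+|w-w_I|},\qquad C_1=2C_0(A+1).
\]
Take $\{J\}$ and $\ell$ from Lemma \ref{lem:short}(2), with $\eta$ small, and let $q_J=\sum_{I\subset J}p_I$. For $I\subset J$ we have $|I|/|I'|\leq2|J|/|J'|$ and $|I'|\leq2\eta|J'|$. Therefore
\[
q_J\leq CC_1\frac{|J|}{|J'|}\int_{J'}\frac{2\eta|J'|}{2\eta|J'|+|w-t|}\,dt\leq CC_1\,\eta\log(1/\eta)\,|J| .
\]
Put $\tau=2(w-w_J)/|J'|$, so that $J$ corresponds to $[-1,1]$. We fix $\eta$ so small that $q_J\leq\eps|J|/200$ everywhere and that $q_J$ is harmonic for $|\tau|>2$.

\emph{Making the tails negative.} For $|\tau|>2$ we have $q_J=\Re\sum_{k\geq1}c_k\tau^{-k}$, where $|c_k|\leq2^{k+1}\eps|J|/200$ by Carath\'eodory's inequality. Write $\Re c_1=\eps|J|\theta$, so $|\theta|\leq1/50$. Using the series for $|\tau|\geq4$, and the upper bound on $q_J$ for $1\leq|\tau|\leq4$, we get
\[
q_J\leq\eps|J|\Big(\frac\theta\tau+\frac{32}{200\,\tau^2}\Big)\qquad(\tau\in\RR,\ |\tau|\geq1).
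\]
Let $k_J$ be the logarithmic potential, in the variable $\tau$, of the measure of mass zero
\[
\tfrac12\eps|J|\big((1+\theta)\delta_1+(1-\theta)\delta_{-1}-\Un_{[-1,1]}\,dt\big).
\]
For real $|\tau|>1$, expansion in moments gives
\[
k_J=-\eps|J|\Big(\frac\theta\tau+\Big(1+\frac\theta\tau\Big)\sum_{j\geq1}\frac{\tau^{-2j}}{2j+1}\Big)\leq-\eps|J|\Big(\frac\theta\tau+\frac1{6\tau^2}\Big).
\]
On $[-1,1]$ we have $k_J\leq(1+\log2)\eps|J|$. So $r_J=q_J+k_J$ is at most $2\eps|J|\leq\ell$ on $J$, and is non-positive on the rest of the real axis. In the $z$-plane, the negative part of the Riesz measure of $k_J$ has density $\eps|J|/(|J'|x^2)\leq2\eps$ on $J$.

\emph{Summing.} We have $|r_J|\leq C|J|/|\tau|$ for $|\tau|\geq4$. On a fixed compact set of the $z$-plane this is $O(|J||J'|)=O(|J|^2/x_J^2)$ for distant $J$. Hence $r=\sum_Jr_J$ converges locally uniformly, apart from finitely many terms. Each $r_J$ is subharmonic and bounded above in both half-planes, so $r_J\leq P(\ell\Un_J)$ and $r\leq P\ell$. Take $B$ from (A), and set
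\[
u(z)=W(z)-(b-3\pi\eps)|y|+r(z)+\log|B(z)|+C_2\int_{-R}^R\log|z-t|\,dt .
\]
On a distant $I$, the absolutely continuous part of the Riesz measure of $u$ has density at least
\[
\omega(x)-b/\pi+3\eps-\#\Lambda_I/|I|-2\eps>0 .
\]
So $u$ is subharmonic if $R$, and then $C_2$, are large. Its Riesz measure dominates the counting measures of the $\Lambda_I$, and $u\leq W-(b-11\eps)|y|+O(\log(2+|z|))$.

Let $g$ be given by (C). Local integrability forces $g$ to vanish on the $\Lambda_I$, with multiplicities. The mean value inequality on unit discs gives $g\in\cE_{b-11\eps}$. Thus $gB_1\in\cE_{b-21\eps}$ vanishes on all but finitely many points of $\cZ$. Multiply by a polynomial, apply Proposition \ref{prop:E}, and let $\eps\to0$.
\end{proof}

\section{The zeros of a Sonine function, interval by interval}

In the next two lemmas $v\geq0$ is integrable against $(1+t^2)^{-1}dt$, $\Phi$ is analytic in the upper half-plane with $\Re\Phi=Pv$, and
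\[
h(z)=\frac{Pv(z)}y=\frac1\pi\int\frac{v(t)\,dt}{|z-t|^2}.
\]
The first lemma is a form of a theorem of Beurling \cite{beu}; the use of (D) in this context is as in \cite{koo}.

\begin{lemma}\label{lem:beurling}
For each $\eps>0$ there is a gauge $\ell\geq\ell_0$ with $h(x+i\ell(x))\leq\eps$ for all real $x$.
\end{lemma}

\begin{proof}
The function $h$ tends to $0$ at infinity in every cone $y\geq c|x|$, $c>0$. Therefore
\[
\ell_1(x)=\sup\big\{(y'-|x-x'|/10)^+:\ h(x'+iy')>\eps\big\}
\]
is finite, $\frac1{10}$-Lipschitz and $o(|x|)$ (an empty supremum is $0$). We have $h\leq\eps$ on and above its graph. If $0<y<\ell_1(x)$, there is a $z'$ with $h(z')>\eps$, $y<y'$ and $|x-x'|\leq10y'$. Then $|z-t|\leq11|z'-t|$ for real $t$, so $h(z)>\eps_1=\eps/121$.

Apply (D) to $g=(y-Pv/\eps_1)^+$, extended by $0$ to the lower half-plane. As $g\leq|z|$ and $\vartheta\leq\pi$, we obtain $\int^\infty(\pi-\vartheta(r))\,dr/r<\infty$. This says that $|z|^{-2}$ is integrable near infinity on $\{h\geq\eps_1\}$. That set contains the region under the graph of $\ell_1$, so $\ell_1$ is a gauge. Take $\ell=\max(\ell_0,\ell_1)$.
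\end{proof}

\begin{lemma}\label{lem:weak}
Suppose that $h(x_0+il)\leq\eps$. There are a real $c$, and a set of positive measure of points $\alpha\in[x_0-l/10,x_0+l/10]$, such that $|\Phi-ic|\leq C\eps l$ on the segment $(\alpha,\alpha+3il]$ and on the rectangle $|x-x_0|\leq3l$, $l/2\leq y\leq3l$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $v_1$ be the restriction of $v$ to $|t-x_0|\leq6l$. Then $\int v_1\leq C\eps l^2$. Put $\Phi_1(z)=\frac i\pi\int v_1(t)(z-t)^{-1}dt$ and $\Phi_2=\Phi-\Phi_1$.

For $|x-x_0|\leq3l$ and $0\leq y\leq3l$ we have $|\Phi_2'|\leq C\eps$, and $\Phi_2(x_0)$ is a purely imaginary number $ic$. On the rectangle, $|\Phi_1|\leq C\eps l$ trivially. Finally, the maximal Poisson and conjugate Poisson integrals are of weak type $(1,1)$. So $\sup_{y>0}|\Phi_1(\alpha+iy)|\leq C\eps l$ outside a set of $\alpha$ of measure at most $l/10$.
\end{proof}

\begin{proposition}\label{prop:nec}
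Suppose that a non-zero $F\in\cE_b$ vanishes on $\cZ$, and let $b'<b$. Then $\cZ$ is discrete and satisfies the Blaschke condition. There are a short partition and balanced multisets $\Lambda_I$, obtained by adding points of $\bar I$ to $\cZ_I$, such that
\[
\omega(x_I)-O(1)\leq\#\Lambda_I/|I|\leq\omega(x_I)-b'/\pi .
\]
\end{proposition}

\begin{proof}
Multiply $F$ by a constant and by $(\sin(\eps z)/z)^n$, divide it by a power of $z$, and decrease $b$ slightly. We may then assume that $|F|\leq e^{W-b|y|}$ and $F(0)\neq0$. In each half-plane $|F|e^{-W+b|y|}$ is the modulus of a bounded analytic function. This gives the Blaschke condition.

\emph{Projecting the zeros.} Let $\lambda_j$ be all the zeros of $F$, and let
\[
F_k(z)=F(z)\prod_{j\leq k}\frac{1-z/\lambda_j^*}{1-z/\lambda_j},
\]
with numerator $1$ if $\lambda_j^*=\infty$. By \eqref{eq:proj} and the Phragm\'en--Lindel\"of principle, $|F_k|\leq e^{W-b|y|}$. Also $F_k(0)=F(0)$. A subsequence therefore converges to a non-zero entire $F^*$ with the same bound. By Hurwitz's theorem its zeros are exactly the finite $\lambda_j^*$. On the real axis, away from these zeros,
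\begin{equation}\label{eq:v}
v(x):=W(x)-\log|F^*(x)|\geq\sum_j\log\Big|\frac{1-x/\lambda_j}{1-x/\lambda_j^*}\Big|,
\end{equation}
and every term of the sum is non-negative.

The function $W-b|y|-\log|F^*|$ is non-negative and harmonic in each half-plane, with only logarithmic singularities on the axis. Hence $v$ is Poisson integrable, and $\log|F^*|=W-Pv-b_\pm|y|$ in the two half-planes, with $b_\pm\geq b$. Let $b_1=(b_++b_-)/2$, let $\mu$ be the counting measure of the zeros of $F^*$, and put
\[
\nu=\mu-(\omega-b_1/\pi)\,dx=-\tfrac1{2\pi}\Delta Pv .
\]
The function $\Phi$ continues analytically across the axis between the zeros. Near a zero $t$ of order $m$ it is $-m\log(z-t)$ plus an analytic function. By the Cauchy--Riemann equations, $\psi=\Im\Phi$ satisfies $d\psi=\pi\,d\nu$ on $\RR$, jumps included.

\emph{The partition.} Fix a small $\eps$. In the rest of the proof the constants are absolute. Take $\ell$ from Lemma \ref{lem:beurling}. On the positive axis define $x_{n+1}=x_n+\ell(x_n)$, and choose $\alpha_n$ by Lemma \ref{lem:weak} at the point $x_n+i\ell(x_n)$, avoiding the zeros of $F^*$. Do the same on the negative axis. The intervals $[\alpha_n,\alpha_{n+1})$ have lengths between $0.79\,\ell(x_n)$ and $1.21\,\ell(x_n)$, so they form a short partition.

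Let $I=[\alpha,\alpha')$ be one of them and $l=|I|$. Let $\mathcal C$ be the path from $\alpha$ to $\alpha'$ along the other three sides of the square above $I$. The left and top sides are covered by Lemma \ref{lem:weak} at $x_n$, and the right side by the lemma at $x_{n+1}$. The two constants $c$ differ by $O(\eps l)$, as one sees at the upper right corner. After subtracting an imaginary constant from $\Phi$ we thus have $|\Phi|\leq C\eps l$ on $\mathcal C$. In particular $\nu(I)=O(\eps l)$.

\emph{Cutting the potential.} Let $x\in(\alpha,\alpha')$, with $F^*(x)\neq0$. Cauchy's theorem gives
\[
\mathrm{p.v.}\!\int_I\frac{\Phi(t)}{t-x}\,dt=i\pi\Phi(x)+\int_{\mathcal C}\frac{\Phi(z)}{z-x}\,dz .
\]
Take imaginary parts and integrate by parts:
\[
\pi\int_I\log\frac{|x-t|}l\,d\nu(t)=-\pi v(x)+\Big[\psi(t)\log\frac{|x-t|}l\Big]_\alpha^{\alpha'}-\Im\int_{\mathcal C}\frac{\Phi(z)}{z-x}\,dz .
\]
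It follows that
\begin{equation}\label{eq:cut}
\int_I\log\frac{|x-t|}l\,d\nu(t)\leq-v(x)+C_3\eps l\Big(1+\log\frac l{x-\alpha}+\log\frac l{\alpha'-x}\Big).
\end{equation}
Let $\Lambda^*$ consist of the zeros of $F^*$ in $I$, together with each endpoint taken $\lceil C_3\eps l\rceil$ times. The added points cancel the two logarithms in \eqref{eq:cut}. As $\omega$ varies by $o(1)$ on $I$,
\begin{equation}\label{eq:count}
\#\Lambda^*/l=\omega(t)-b_1/\pi+O(\eps)\qquad(t\in\bar I).
\end{equation}
So replacing the density $\omega-b_1/\pi$ in $\nu$ by $\#\Lambda^*/l$ changes the left side of \eqref{eq:cut} by $O(\eps l)$. We obtain $\wt p_{\Lambda^*}\leq-v+C\eps l$ on $I$. By Lemma \ref{lem:max}, $\wt p_{\Lambda^*}(0)=O(\eps l)$, and hence $p_{\Lambda^*}\leq-v+C\eps l$ on $I$.

Finally, for each $\lambda\in\cZ_I$ replace the point $\lambda^*$ of $\Lambda^*$ by $\lambda$. By \eqref{eq:v} this raises the potential by at most $v$. The resulting $\Lambda_I$ has $p_{\Lambda_I}\leq C\eps l$ on $I$, the excluded points being recovered by continuity. For $\eps$ small it is balanced, and \eqref{eq:count} gives the bounds on its cardinality.
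\end{proof}

Propositions \ref{prop:E}, \ref{prop:suff} and \ref{prop:nec} together prove Theorem \ref{thmC}.

\section{Proof of Theorem \ref{thmA} and of its corollary}

Fix a short partition, and let $Z_I$ be the multiset of zeta zeros over $I$. A zero $\lambda$ of ordinate $\gamma$ has $|\lambda^*-\gamma|\leq1/(4|\gamma|)$. By the Riemann--von Mangoldt formula \cite[Chap.~IX]{tit}, the number of zeros over a subinterval $H$ of $I$ is $\int_H\omega+O(\log x_I)$. In particular $\#Z_I=(\omega(x_I)+o(1))|I|$. Also, lying over $I$ and having ordinate in $I$ are equivalent, except for $O(\log x_I)$ zeros.

\begin{lemma}\label{lem:rvm}
We have $\wt p_{Z_I}(z)=o(|I|)$, uniformly for $z$ within distance $|I|$ of $I$ and at distance at least $1/x_I$ from $Z_I$.
\end{lemma}

\begin{proof}
Replace $|z-\lambda|$ by $1+|z-\lambda^*|$, and $|z-t|$ by $1+|z-t|$. There are $O(\log x_I)$ zeros per unit interval, so the total error is $O(\log^2x_I)$. The function $\phi(t)=\log((1+|z-t|)/|I|)$ has maximum modulus and variation $O(\log x_I)$ on $I$, and $\int_I|\phi|=O(|I|)$. Partial summation gives
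\[
\wt p_{Z_I}(z)=\int_I\phi(t)\big(\omega(t)-\#Z_I/|I|\big)\,dt+O(\log^2x_I)=o(|I|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The function $\Xi(z)=s(s-1)\GR(s)\zeta(s)$ belongs to $\cE_0$, so $a(\cZ_\zeta\setminus S)\geq1$.

\emph{If $d$ is admissible then $a(\cZ_\zeta\setminus S)\geq e^{\pi d}$.} Let $0<\eps<d/2$. The kernel
\[
k(x,x')=\log\frac{1+|I|}{1+|x-x'|}
\]
is non-negative on $I\times I$. By \eqref{eq:energy}, all but $\eps|I|$ of the chosen ordinates satisfy $\sum_nk(\gamma_j,\gamma_n)\leq C|I|/\eps$. Let $T_I$ consist of the corresponding zeros which lie over $I$. Then $\#T_I\geq(d-2\eps)|I|$.

Let $x\in I$, and let $\gamma_j$ be the ordinate of $T_I$ nearest to $x$. For every ordinate $\gamma$ of $T_I$ we have $1+|\gamma_j-\gamma|\leq2(1+|x-\gamma|)$. Hence $0\leq\sum_{T_I}k(x,\gamma)=O(|I|)$. Since $|x+i-\lambda|$ is comparable to $1+|x-\gamma|$, it follows that $\wt p_{T_I}(x+i)=O(|I|)$.

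Put $\Lambda_I=Z_I\setminus T_I$. Lemma \ref{lem:rvm} gives $\wt p_{\Lambda_I}(x+i)=O(|I|)$. Now $|x-\lambda|\leq|x+i-\lambda|$ for each zero, and $\int_\RR\log|1+i/t|\,dt=\pi$. So
\[
\wt p_{\Lambda_I}(x)\leq\wt p_{\Lambda_I}(x+i)+\pi\,\#\Lambda_I/|I|\leq C|I|\qquad(x\in I).
\]
By Lemma \ref{lem:max}, Proposition \ref{prop:suff} applies to $\cZ_\zeta\setminus S$ with $b=\pi(d-2\eps)$. Let $\eps\to0$.

\emph{If $d>0$ and $a(\cZ_\zeta\setminus S)>e^{\pi d}$ then $d$ is admissible.} Proposition \ref{prop:nec} gives a short partition and balanced multisets $\Lambda_I$ such that $m=\#Z_I-\#\Lambda_I$ satisfies $d'|I|\leq m\leq C|I|$, for some $d'>d$. The rational function
\[
R(z)=\prod_{\lambda\in\Lambda_I}(z-\lambda)\Big/\prod_{\lambda\in Z_I}(z-\lambda)
\]
behaves like $z^{-m}$ at infinity. Its poles, with their multiplicities, are contained in $S$. At the points $z$ of Lemma \ref{lem:rvm}, that lemma and Lemma \ref{lem:max} give
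\begin{equation}\label{eq:R}
\log|R(z)|=\wt p_{\Lambda_I}(z)-\wt p_{Z_I}(z)-\frac m{|I|}\int_I\log|z-t|\,dt\leq-m\log|I|+C|I| .
\end{equation}

We select $m$ poles one after another, in the manner of Leja. Suppose that $\lambda_1,\dots,\lambda_n$ have been selected, with $0\leq n<m$. Let $Q=\prod_{j\leq n}(z-\lambda_j)$, and let $\alpha$ be an endpoint of $I$. The residues of $R_n=RQ\,(z-\alpha)^{m-1-n}$ have sum $1$.

Consider the union of the discs of radius $1/x_I$ centered on $Z_I$. Its components have diameter at most $1$, because there are $O(\log x_I)$ zeros per unit interval. Its boundary has length at most $|I|$. Integrate $R_n$ around the components which contain a pole of $RQ$. We find a boundary point $z$ with $|R_n(z)|\geq1/|I|$, within distance $1$ of a pole of $RQ$. We select this pole as $\lambda_{n+1}$, which respects multiplicities.

By \eqref{eq:R} and $|z-\alpha|\leq2|I|$, we have $\log|Q(z)|\geq n\log|I|-C|I|$. As $|z-\lambda_j|\leq2(1+|\gamma_{n+1}-\gamma_j|)$, this yields
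\[
\sum_{j\leq n}\log\frac{|I|}{1+|\gamma_{n+1}-\gamma_j|}\leq C|I| .
\]
Summing over $n$, we obtain \eqref{eq:energy} for the $m$ selected zeros; the diagonal contributes only $O(|I|\log|I|)$. Each term is at least $-1$, so the bound persists, with another constant, for any part of them. We keep $\lceil d|I|\rceil$ of those whose ordinate is in $I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If $d$ is admissible then $n_S(T)\geq(d-o(1))T$, because $|I|=o(x_I)$. For optimality we use Littlewood's theorem that the gaps between ordinates tend to $0$ \cite[Chap.~IX]{tit}. For any $d>0$ it gives distinct zeros
\begin{equation}\label{eq:prog}
\lambda_n,\quad|n|\geq n_0,\qquad\text{with}\qquad|\lambda_n-n/d|\leq1 .
\end{equation}
For this set \eqref{eq:energy} is automatic, so $D(S)=d$.

(2) Let $S$ consist of the other zeros, and suppose $D(S)>0$. Then no $I$ of the corresponding partition is contained in an interval $H$ of the family. So each distant $H$ is covered by at most two of the $I$. Lemma \ref{lem:short}(1) makes the family short, a contradiction.

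(3) Let $l(x)=x/(\log x\,(\log\log x)^2)$, and take a partition with $|J|=l(x_J)$. It is short, but
\begin{equation}\label{eq:div}
\sum_J|J|^2\log\log x_J/x_J^2=\infty .
\end{equation}
Call \emph{cluster} the initial part of $J$ of length $|J|/\sqrt{\log x_J}$, and let $S$ consist of the zeros with ordinate in a cluster. The count in each $J$ follows from the Riemann--von Mangoldt formula.

Suppose that some $d>0$ is admissible, with partition $\{I\}$. The rest of $J$ contains no $I$, so it meets an $I$ with $|I|\geq|J|/3$. Put $l=l(x_I)\sim|J|$. This $I$ meets $O(|I|/l)$ clusters. By the Cauchy--Schwarz inequality, at least $c|I|l$ pairs in \eqref{eq:energy} lie in a common cluster. Each of them contributes at least $\frac13\log\log x_I$, and every other pair at least $-1$. Thus $|I|\geq c\,l\log\log x_I$, that is,
\[
|I|^2\geq c\,(|I|/l)\,l^2\log\log x_I .
\]
Each $I$ serves $O(|I|/l)$ intervals $J$. So \eqref{eq:div} makes $\{I\}$ long, a contradiction.
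\end{proof}

\section{Complete and minimal subsystems}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $b=\log a$, and take the zeros \eqref{eq:prog} with $d=b/\pi$. Put $\Pi(z)=\prod_{n\geq n_0}(1-z/\lambda_n)(1-z/\lambda_{-n})$, and compare it with the product for $\sin bz$. For $|y|\geq2$, the logarithm of the modulus of the ratio of corresponding factors is $O(1/|z-n/d|+1/|n|)$ if $|n|\leq2d|z|$, and $O(|z|/n^2)$ otherwise. So $\log|\Pi|=b|y|+O(\log|z|)$ for $|y|\geq2$. The entire function $G_0=\Xi/\Pi$ has order at most $1$, and
\begin{equation}\label{eq:G}
\log|G_0(z)|=W(z)-b|y|+O(\log|z|)\qquad(|y|\geq2).
\end{equation}
We apply the Phragm\'en--Lindel\"of principle in the strip $|y|\leq2$ twice. Applied to $G_0(z)/\GR(3+iz)$, it shows that $G_0\in\cE_b$. Applied to $F/G_0$, it shows that any $F\in\cE_b$ which vanishes on the zeros of $G_0$ is a polynomial multiple of $G_0$.

For $j>0$ let $G_j$ be $G_0$ multiplied by $j$ of the linear factors of $\Pi$. For $j<0$ let it be $G_0$ divided by $|j|$ of its own linear factors. The two conclusions above hold for each $G_j$, and the zeros of $G_j$ form a sub-multiset of $\cZ_\zeta$.

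By Proposition \ref{prop:E}, $G_j\in\cH_a$ when $j$ is very negative. By \eqref{eq:G}, $G_j\notin\cH_a$ when $j$ is large, since the elements of $\cH_a$ are $O(|z|^2e^W)$ on the line $y=2$. Let $G=G_j$, with $j$ least such that $G_j\notin\cH_a$.

No non-zero polynomial multiple of $G$ is in $\cH_a$, so the evaluators at the zeros of $G$ are complete. The functions $G/(z-\lambda)^k$, with $\lambda$ a zero of $G$ and $k\geq1$ at most its multiplicity, are in $\cH_a$. Triangular combinations of them form a biorthogonal system, so the evaluators are minimal.

It remains to prove that these functions are complete. We use a divided-difference argument, related to those of Young \cite{you} and of Baranov and Belov \cite{bb}. Let $F\mapsto\int_\RR F\varphi\,dx$ be a continuous linear form on $\cH_a$ which annihilates them, represented through the norm of Proposition \ref{prop:E}. Take $F\in\cH_{a'}$ with $a'>a$, and set
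\[
\Psi(w)=\frac1{G(w)}\int_\RR\frac{G(w)F(x)-F(w)G(x)}{x-w}\,\varphi(x)\,dx .
\]
The integral is an entire function of $w$ of order at most $1$. To see this, estimate the divided difference directly for $|x-w|\geq1$, and by the maximum principle for $|x-w|<1$. At a zero $\lambda$ of $G$, the coefficients of the principal part of $\Psi$ are combinations of the numbers $\int G(x)(x-\lambda)^{-k}\varphi(x)\,dx$, which vanish. So $\Psi$ is entire, of order at most $1$. For $|\Im w|\geq2$,
\[
\Psi(w)=\int\frac{F(x)\varphi(x)}{x-w}\,dx-\frac{F(w)}{G(w)}\int\frac{G(x)\varphi(x)}{x-w}\,dx .
\]
The first term is bounded and tends to $0$ along the imaginary axis. By \eqref{eq:G} the second is $O(|w|^C(a/a')^{|\Im w|})$. Hence $\Psi$ is a polynomial, and then it is $0$.

The first term therefore decays exponentially along the imaginary axis. Multiplying it by $w$ and passing to the limit gives $\int F\varphi=0$. The union of the $\cH_{a'}$, $a'>a$, is dense in $\cH_a$ \cite[Prop.~4.6]{bur}, so the form is zero.
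\end{proof}

\section{Conclusion}

Theorem \ref{thmA} decides completeness and minimality for every set of Riemann zeros and every $a$, with the exception of the single value $a=\exp(\pi D(S))$. We give no general criterion at this value, and none is possible in terms of $D(S)$ alone. Indeed, removing one more zero from the system of Theorem \ref{thmB} makes it incomplete, and restoring one makes it non-minimal, while $D(S)$ is the same in all three cases.

The proof of Theorem \ref{thmA} needs only that the zeros lie in a strip and obey the Riemann--von Mangoldt formula. For a primitive Dirichlet $L$-function of conductor $q$ it gives in the same way the threshold $q^{-1/2}\exp(\pi D(S))$. In particular the threshold says nothing about the real parts of the zeros. What it measures is how many of the omitted ordinates there are, and how evenly they are spread.

\end{document}
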